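\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\K}{\ensuremath{\mathsf{K}}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfo}{\boldsymbol{\emptyset}}
\newcommand{\vtr}{\vartriangleright}
\newcommand{\IC}{\ensuremath{\mathsf{IC}^{\mu}_G}}
\newcommand{\expa}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\comp}[1]{[\![#1]\!]}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\down}{\operatorname{down}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\set}{\mathsf{set}}

\title{The Inverse Method Implements an Optimal Automata Approach
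  for the Modal $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Baader and Tobies proved that the inverse method for the modal logic \K{}
  and the emptiness test for a looping tree automaton simulate each other, and
  they asked which other logics can be treated in this way. Least fixpoints
  are an obstacle, because no clash witnesses that one of them is unfolded
  forever.

  We extend the correspondence to the full modal $\mu$-calculus, unguarded
  formulae included. Our inverse calculus has local rules and finite
  derivations, and on \K-formulae it reduces to Voronkov's calculus. For
  formulae of size $n$ with priorities at most $2d$, it decides satisfiability
  in time $2^{O(n+nd\log n)}$. We also prove two unconditional lower bounds.
  Every deterministic decision procedure needs time $2^{\Omega(n\log n)}$
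  already for $d=1$, so the calculus is optimal, up to the constant in the
  exponent, for every fixed $d\geq1$. Moreover, for $1\le d\le n$, smallest
  models have $2^{\Theta(nd\log n)}$ worlds in the worst case, which matches
  the number of states of our automaton. In particular, the bound in the small
  model property of the $\mu$-calculus is $2^{\Theta(n^2\log n)}$.
\end{abstract}

\section{Introduction}

The modal $\mu$-calculus \cite{Kozen} subsumes many of the logics used in
verification and knowledge representation, among them \K{} with global axioms,
PDL, and CTL. A decision procedure for it should be as fast in the worst case
as the problem permits. It should also work with small objects that it creates
on demand and discards when they become redundant.

For \K, Baader and Tobies \cite{BT} explained how automata and
saturation-based theorem proving can be combined to this end. The emptiness
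test for the looping automaton of a formula computes the states from which no
run starts. They proved that Voronkov's inverse calculus \cite{Voronkov}
performs the same computation, each sequent standing for all states that
contain it. They extended this to global axioms and asked about other logics.
With least fixpoints, however, a formula may be unsatisfiable only because
some fixpoint has to be unfolded infinitely often. A calculus that starts from
clashes then has nothing to start from.

The known procedures deal with this in different ways. Resolution for CTL uses
a separate search for loops \cite{ZHD}. Safraless procedures \cite{KV} can be
based on one counter for each state of a universal automaton, which gives a
natural notion of subsumption \cite{FJR}. As each counter has exponential
range, the exponent of the resulting bound is at least quadratic. The best
bound for the full logic, $2^{O(nd\log n)}$ for size $n$ and $O(d)$
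priorities, comes from the approach of \cite{EJ99}: one determinizes a word
automaton \cite{Safra,Piterman} and solves a parity game, now with the
algorithm of \cite{Calude}. Hausmann and Piterman \cite{HauP} survey this
approach, and Hausmann and Schr\"oder \cite{HS} give a top-down, on-the-fly
version that admits unguarded formulae.

To our knowledge, it was not known whether this bound is necessary.
\textsc{ExpTime}-hardness is inherited from PDL \cite{FL} and already holds
for guarded alternation-free formulae, for which time $2^{O(n)}$ suffices (see
\cite{HauP}). The factorial lower bounds for complementing B\"uchi automata
\cite{Michel} and for memory in infinite games \cite{DJW,Horn} do not restrict
the running time of arbitrary algorithms. The superexponential lower bound for
Rabin games \cite{CPPST} assumes the exponential time hypothesis.

In this paper we show that the theorem of Baader and Tobies extends to the
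full $\mu$-calculus (Theorem~\ref{thm:sim}), with their theorem as the
fixpoint-free case. The inverse calculus obtained in this way needs neither a
loop search nor a global condition on derivations, and it remains complete
when subsumed sequents are deleted. Its running time matches the best known
bound. We then show that, for each fixed $d\ge1$, no algorithm improves on
this bound by more than the constant in the exponent
(Theorem~\ref{thm:time}). Thus a single alternation of fixpoints takes
satisfiability out of $\mathrm{DTIME}(2^{O(n)})$. Finally, we show that the
bound on the size of models given by our automaton is optimal in both $n$ and
$d$ (Theorem~\ref{thm:models}). We do not determine the optimal running time
when $d$ grows with $n$.

Several ingredients are taken from earlier work. Our sequents carry lists of
marked sets, similar to the states of the good-for-games automata of
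\cite{HenP} and to the names in the tableaux of \cite{Jung,Stirling}. We
interpret them by signatures \cite{SE}, and completeness rests on Safra's
construction with Piterman's ordering of nodes \cite{Safra,Piterman}. The
parity condition is replaced by a counter \cite{BJW} that ranges over a
universal tree \cite{JL,CDFJLP}. Our contribution to the upper bound is to
arrange these data so that the transitions are monotone for a subsumption
order, while only $2^{O(n+nd\log n)}$ sequents exist. The simulation can then
be proved along the lines of \cite{BT}.

\section{Preliminaries}

We fix a representation of fixpoint formulae by equations and paths, recall
the emptiness test for looping automata, and introduce the sets over which our
counters range. We write $[k]$ for $\{1,\dots,k\}$. Logarithms are binary.

\subsubsection*{Fixpoint Formulae}

Formulae are built from literals $p,\neg p$ and fixpoint variables by
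$\wedge,\vee,\Box,\Diamond,\mu,\nu$, and are interpreted in Kripke models as
usual \cite{Kozen}. Input formulae are closed, but need not be guarded. The
\emph{size} of a formula is the number of nodes of its syntax tree. A global
axiom $H$ is expressed by the conjunct $\nu W.(H\wedge\Box W)$.

\begin{definition}[Systems, paths, links]
  A \emph{system} $G$ consists of a finite set $X$ of \emph{variables}, an
  initial variable $x_G$, and, for each $x\in X$, a \emph{priority}
  $\Omega(x)\in\N$ and an expression $G_x$. This expression is built by
  $\wedge$ and $\vee$ from literals and from expressions $y$, $\Box y$,
  $\Diamond y$ with $y\in X$.

  Every variable $x$ is a \emph{path}, with $G|_x=G_x$. If
  $G|_\pi=F_1\wedge F_2$, then $\pi$ is an \emph{$\wedge$-path}, and its
  \emph{children} $\pi{\wedge_l}$ and $\pi{\wedge_r}$ are paths that address
  $F_1$ and $F_2$. The same applies to $\vee$. A path that begins with $x$ and
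  addresses $y$, $\Box y$, or $\Diamond y$ is a \emph{local link}, a
  \emph{$\Box$-link}, or a \emph{$\Diamond$-link}, respectively, from $x$ to
  its \emph{target} $y$.

  The set of paths is $\Pi_G$, and $n:=|\Pi_G|$ is the \emph{size} of $G$. The
  \emph{index} of $G$ is the least $d$ such that all priorities are at most
  $2d$.
\end{definition}

By closing gaps between priorities we may assume $d\le n$.

The \emph{evaluation game} on a Kripke model has positions $(w,\pi)$, where
$w$ is a world. Eve chooses a child of a $\vee$-path, and Adam chooses a child
of an $\wedge$-path. From a local link to $y$ the play moves to $(w,y)$. At a
$\Diamond$-link to $y$ Eve chooses a successor $w'$ of $w$, at a $\Box$-link
Adam does, and the play moves to $(w',y)$. A player who has no successor to
choose loses. At a literal, Eve wins iff the literal holds at $w$. She wins an
infinite play iff the largest priority of a variable visited infinitely often
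is even. The system \emph{holds} at $w$ iff Eve has a winning strategy from
$(w,x_G)$.

A formula is turned into a system of linear size by introducing variables for
the formula itself, for its fixpoint subformulae, and for the arguments of its
modal operators. The variable of $\mu Y.F$ gets an odd priority and that of
$\nu Y.F$ an even one, at least as large as the priority of each fixpoint
subformula in which $Y$ is free. All other variables get priority $0$. The
index of a formula is the least index obtainable in this way. It is at most
the alternation depth.

\begin{fact}[\cite{EJ91,Wilke,Zielonka}]\label{fact:game}
  A formula and its system hold at the same worlds. In every evaluation game,
  Eve has one positional strategy that wins from all her winning positions.
\end{fact}

\subsubsection*{Looping Automata}

Since only emptiness matters, we omit the input alphabet. A \emph{looping
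automaton} $(Q,D,I,\Delta)$ has finite sets of states $Q$ and directions $D$,
initial states $I\subseteq Q$, and a set of transitions
$\Delta(q)\subseteq Q^D$ for each state $q$. A \emph{run} is a map
$r:D^*\to Q$ with $(r(ua))_{a\in D}\in\Delta(r(u))$ for all $u\in D^*$. A
state is \emph{active} if it labels the root of a run, and the automaton is
\emph{non-empty} if it has an active initial state.

The \emph{emptiness test} starts from $Q_0:=\{q\mid\Delta(q)=\emptyset\}$ and
makes steps $P\vtr P\cup\{q\}$, which are allowed if every tuple in
$\Delta(q)$ has a component in $P$. Let $Q_0^\vtr$ be the union of all $P$
with $Q_0\vtr^*P$. Its members are inactive, by induction. Every other state
has a transition that avoids $Q_0^\vtr$, and repeating such transitions gives
a run. Hence $Q_0^\vtr$ is the set of inactive states.

\subsubsection*{Universal Scales}

For $k$-tuples $z,z'$ of ordinals and $0\le i\le k$, we write $z\le_iz'$ and
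$z<_iz'$ for the lexicographic comparisons of their prefixes of length $i$.

\begin{definition}[Scale]
  A \emph{scale} of height $k$ is a finite non-empty set $U\subseteq\N^k$. It
  is \emph{$s$-universal} if, for every set $Z$ of at most $s$ many $k$-tuples
  of ordinals, there is a map $e:Z\to U$ that preserves all the relations
  $\le_i$ and $<_i$.
\end{definition}

Universal scales are the universal trees of \cite{JL,CDFJLP}. A crude estimate
for the recursive construction in \cite{Fijalkow} is enough for us.

\begin{lemma}\label{lem:scale}
  For $s\ge1$ and $k\ge0$, there is an $s$-universal scale $U(s,k)$ of height
  $k$ with at most $2^ks^2$ elements.
\end{lemma}

\begin{proof}
  Put $U(0,k)=\emptyset$, and $U(s,0)=\{()\}$ for $s\ge1$. For $s,k\ge1$, let
  $U(s,k)$ consist of a copy of $U(\lfloor s/2\rfloor,k)$, a set
  $\{a\}\times U(s,k-1)$, and another copy of $U(\lfloor s/2\rfloor,k)$, with
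  first coordinates shifted so that they increase from part to part. By
  induction, the size is at most $2\cdot2^ks^2/4+2^{k-1}s^2=2^ks^2$.

  Given $Z\ne\emptyset$, let $\alpha$ be the first coordinate of a median
  element. At most $\lfloor s/2\rfloor$ tuples begin with an ordinal below
  $\alpha$, and at most $\lfloor s/2\rfloor$ with an ordinal above it. Map
  these two groups inductively to the outer parts, and the remaining tuples to
  the middle part.
\end{proof}

We identify a scale with $[T]$, where $T=|U|$, by numbering its elements in
lexicographic order. For $c\in[T]$, let
\[
  \up_i(c):=\max\{b\in[T]\mid b\le_ic\},\qquad
  \down_i(c):=\max(\{0\}\cup\{b\in[T]\mid b<_ic\}).
\]
Both functions are monotone in $c$, and $\up_0(c)=T$.

\section{Automata, Fixpoint Formulae, and the Inverse Calculus}

We define an automaton and an inverse calculus for the $\mu$-calculus, and
then prove that they compute the same thing. Throughout, $G$ is a system of
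size $n$ and index $d$, and $U=[T]$ is a scale of height $k$.

\subsection{Automata and Fixpoint Formulae}

\begin{definition}[Expanded, clash]
  A set $\Phi\subseteq\Pi_G$ is \emph{expanded} if it contains both children
  of each of its $\wedge$-paths, some child of each of its $\vee$-paths, and
  the target of each of its local links. We write $\expa\Psi$ for the set of
  minimal expanded supersets of $\Psi$. A \emph{clash} is a pair of paths that
  address $p$ and $\neg p$ for some atom $p$.
\end{definition}

Every expanded superset of $\Psi$ contains a member of $\expa\Psi$. As $\Pi_G$
is expanded, $\expa\Psi\ne\emptyset$.

Let $V:=X\times[d]$ and $m:=|V|$. In a model, each $(x,j)\in V$ will be given
an ordinal rank, which limits how often the priority $2j-1$ can be met from
$x$ before a larger one occurs. A monitor stands for a maximum of such ranks,
some of them increased by one. A control stands for a lexicographic upper
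bound on a tuple of monitors.

\begin{definition}[Controls and sequents]
  A \emph{monitor} is a partial function $f$ from $V$ to $\{0,1\}$. We write
  $f\le g$ if $\dom f\subseteq\dom g$ and $f(v)\le g(v)$ for all $v\in\dom f$.
  A tuple $\bff=(f_1,\dots,f_k)$ of monitors is \emph{laminar} if any two of
  the $2k$ sets $\dom f_h$, $f_h^{-1}(1)$ are disjoint or comparable by
  inclusion. The tuple of empty monitors is $\bfo$.

  A \emph{control} is a pair $\kappa=(\bff,c)$ of a laminar tuple and a
  \emph{counter} $c\in\{0,\dots,T\}$. A \emph{sequent} is a pair
  $(\Gamma;\kappa)$ with $\Gamma\subseteq\Pi_G$, and its \emph{body} is
  $(\Gamma;\bff)$. \emph{Subsumption} is defined by
  \begin{align*}
    (\bff,c)\sqsubseteq(\bff',c')
      &\iff c\ge c'\text{ and }f_h\le f'_h\text{ for all }h\in[k],\\
    (\Gamma;\kappa)\sqsubseteq(\Gamma';\kappa')
      &\iff\Gamma\subseteq\Gamma'\text{ and }\kappa\sqsubseteq\kappa'.
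  \end{align*}
  The least control is $\kappa_0:=(\bfo,T)$.
\end{definition}

The sets of a laminar tuple form a forest under inclusion, so they are all
intervals in a suitable linear order of $V$. Hence, for $k=m$, there are at
most $s_G:=2^n\,m!\,(m^2+1)^{2m}$ bodies. We call $U(s_G,m)$ the
\emph{standard scale}. By Lemma~\ref{lem:scale} and $m\le nd\le n^2$, the
number of sequents over the standard scale is at most
\begin{equation}\label{eq:count}
  s_G\,(2^ms_G^2+1)=2^{O(n+nd\log n)}.
\end{equation}

Next we say how controls may change. An \emph{edge} is a triple
$(u,b,v)\in V\times\{0,1\}\times V$. It records that the rank of $u$ before a
step exceeds the rank of $v$ after the step by at least the \emph{weight} $b$.

\begin{definition}[Legal change of control]\label{def:legal}
  Let $E$ be a set of edges. We write $f\ge_Ef'$ if, for every $v\in\dom f'$,
  there is $(u,b,v)\in E$ with $u\in\dom f$ and $f(u)+b\ge f'(v)$. We write
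  $f>_Ef'$ if $\dom f\ne\emptyset$ and the same condition holds with
  $f(u)+b>f'(v)$.

  For controls, $(\bff,c)\to_E(\bff',c')$ holds if $c\ge1$ and there is
  $i\in\{0,\dots,k\}$ such that $f_h\ge_Ef'_h$ for all $h\in[i]$, and
  \begin{itemize}
  \item[(a)] $\up_i(c)\le c'$, or
  \item[(b)] $i\ge1$, $f_i>_Ef'_i$, and $\down_i(c)\le c'$.
  \end{itemize}
\end{definition}

\begin{definition}[Steps]
  A \emph{step} is a $\Diamond$-link or the symbol $\circ$, which stands for
  staying at the current world. The step $\circ$ is \emph{applicable} to every
  $\Gamma\subseteq\Pi_G$, and $\Gamma^\circ:=\Gamma$. A $\Diamond$-link $t$ is
  applicable to $\Gamma$ if $t\in\Gamma$, and then $\Gamma^t$ consists of the
  targets of $t$ and of all $\Box$-links in $\Gamma$.

  A \emph{$t$-walk} in $\Gamma$ is a sequence of variables $x_0,\dots,x_l$
  together with a link in $\Gamma$ from each variable to the next. For
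  $t=\circ$, we require that all these links are local, and we allow $l=0$.
  For $t\ne\circ$, we require that $l\ge1$, that the last link is $t$ or a
  $\Box$-link, and that the others are local.

  Let $p$ be the largest priority of $x_0,\dots,x_{l-1}$, with $p=0$ if $l=0$.
  For each $j\in[d]$ with $p\le2j-1$, the walk yields an edge from $(x_0,j)$
  to $(x_l,j)$, which has weight $1$ iff $p=2j-1$. Let $E_t(\Gamma)$ be the
  set of edges yielded by the $t$-walks in $\Gamma$. We write
  $(\Gamma;\kappa)\to_t\kappa'$ if $t$ is applicable to $\Gamma$ and
  $\kappa\to_{E_t(\Gamma)}\kappa'$.
\end{definition}

\begin{definition}[Fixpoint Automaton]
  The states of $\mfA_G$ are the sequents $(\Phi;\kappa)$ with $\Phi$
  expanded. The set of initial states is $\expa{\{x_G\}}\times\{\kappa_0\}$.
  The directions are the pairs $(t,\kappa')$ of a step and a control. Let
  $q=(\Phi;\kappa)$ be a state. If $\Phi$ contains a clash or the counter is
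  $0$, then $\Delta(q):=\emptyset$. Otherwise,
  \[
    \Delta(q):=\prod_{(t,\kappa')}\Delta_{t,\kappa'}(q),\qquad
    \Delta_{t,\kappa'}(q):=
    \begin{cases}
      \expa{\Phi^t}\times\{\kappa'\}&\text{if }q\to_t\kappa',\\
      \{(\emptyset;\kappa_0)\}&\text{otherwise.}
    \end{cases}
  \]
\end{definition}

A run thus has to survive every legal change of control. Offering all of them,
rather than the one chosen by a determinization procedure, is what makes the
automaton compatible with subsumption.

\begin{theorem}\label{thm:aut}
  Over the standard scale, $G$ is satisfiable iff $\mfA_G$ is non-empty. In
  that case $G$ has a model whose worlds are states of $\mfA_G$, and hence a
  model with $2^{O(n+nd\log n)}$ worlds.
\end{theorem}

We need one lemma for each direction. The first is stated for an arbitrary set
$\mcB$ of bodies, since we use it again in Section~\ref{sec:opt}. A
\emph{$\mcB$-sequent} is a sequent whose body lies in $\mcB$.

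\begin{lemma}\label{lem:good}
  Let $G$ be satisfiable, let $U$ be $s$-universal, and let $|\mcB|\le s$.
  There is a set of $\mcB$-sequents, called \emph{good}, with the following
  properties.
  \begin{enumerate}
  \item Every $\mcB$-sequent $\sqsubseteq(\{x_G\};\kappa_0)$ is good.
  \item If $(\Gamma;\kappa)$ is good, then its counter is positive, and there
    is a clash-free expanded $\Phi\supseteq\Gamma$ such that every
    $\mcB$-sequent $\sqsubseteq(\Phi;\kappa)$ is good.
  \item If $(\Gamma;\kappa)$ is good and $(\Gamma;\kappa)\to_t\kappa'$, then
    there is an expanded $\Phi'\supseteq\Gamma^t$ such that every
    $\mcB$-sequent $\sqsubseteq(\Phi';\kappa')$ is good.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix a model of $G$ and a strategy $\sigma$ as in Fact~\ref{fact:game}. Let
  $\Phi_w$ be the set of paths $\pi$ such that $(w,\pi)$ can be reached from a
  position $(w,x)$, $x\in X$, that is winning for Eve, by zero or more moves
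  to children that agree with $\sigma$. All these positions are winning for
  Eve, so $\Phi_w$ is expanded and clash-free. Moreover, $x_G\in\Phi_w$ for
  some $w$.

  Consider finite plays that agree with $\sigma$ and lead from a winning
  position $(w,x)$ to a position $(w',y)$, where $x,y\in X$. The
  \emph{priority} of such a play is the largest priority of a variable in it,
  the last position not counted, and is $0$ if no move is made. Write
  $(w,x)\gg_j(w',y)$ if there is such a play of priority $2j-1$. Since
  $\sigma$ is winning, there is no infinite $\gg_j$-chain. We can therefore
  define $\rho_w(x,j)$ as the least positive ordinal greater than all
  $\rho_{w'}(y,j)$ with $(w,x)\gg_j(w',y)$. If a play of priority less than
  $2j-1$ leads from $(w,x)$ to $(w',y)$, then every $\gg_j$-successor of
  $(w',y)$ is one of $(w,x)$, and so $\rho_w(x,j)\ge\rho_{w'}(y,j)$.

  For a monitor $f$, let $f[w]:=\max\{\rho_w(v)+f(v)\mid v\in\dom f\}$, where
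  $\max\emptyset=0$, and let $\bff[w]:=(f_1[w],\dots,f_k[w])$. Clearly
  $f\le g$ implies $f[w]\le g[w]$. Call a body $(\Gamma;\bff)\in\mcB$
  \emph{realized} if $\Gamma\subseteq\Phi_w$ for some $w$, and then let
  $z(\Gamma;\bff)$ be the lexicographically least value of $\bff[w]$ for such
  $w$. There are at most $s$ of these tuples. Let $e$ map them into $U$ as in
  the definition of universality. We call a $\mcB$-sequent $(\Gamma;\bff,c)$
  good if its body is realized and $e(z(\Gamma;\bff))\le c$.

  Property~1 holds because the counter of $\kappa_0$ is $T$. Now let
  $(\Gamma;\bff,c)$ be good, so that $c\ge1$, and choose $w$ with
  $\Gamma\subseteq\Phi_w$ and $\bff[w]=z(\Gamma;\bff)$. A $\mcB$-sequent
  $(\Lambda;\bfg,a)\sqsubseteq(\Phi_w;\bff,c)$ satisfies
  $z(\Lambda;\bfg)\le_k\bfg[w]\le_k\bff[w]$, and hence
  $e(z(\Lambda;\bfg))\le c\le a$. This proves Property~2 with $\Phi=\Phi_w$.

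  For Property~3, let $\kappa'=(\bff',c')$ and $E=E_t(\Gamma)$. If $t=\circ$,
  let $w'=w$. Otherwise let $w'$ be the world chosen by $\sigma$ at $(w,t)$.
  Then $\Gamma^t\subseteq\Phi_{w'}$. A $t$-walk in $\Gamma$ of positive length
  describes a play from $(w,x_0)$ to $(w',x_l)$ of the kind considered above,
  and a walk of length $0$ occurs only when $w'=w$. Hence
  \[
    \rho_w(u)\ge\rho_{w'}(v)+b\qquad\text{for all }(u,b,v)\in E.
  \]
  It follows that $f\ge_Ef'$ implies $f[w]\ge f'[w']$, and that $f>_Ef'$
  implies $f[w]>f'[w']$. For empty $f'$, the latter uses that ranks are
  positive. Let $i$ be as in Definition~\ref{def:legal}. Every $\mcB$-sequent
  $(\Lambda;\bfg,a)\sqsubseteq(\Phi_{w'};\kappa')$ satisfies
  \[
    z(\Lambda;\bfg)\le_k\bff'[w']\le_i\bff[w]=z(\Gamma;\bff),
  \]
  with $<_i$ in place of $\le_i$ in case~(b). So $e(z(\Lambda;\bfg))$ is at
  most $\up_i(c)$ in case~(a) and at most $\down_i(c)$ in case~(b). In both
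  cases it is at most $c'\le a$. Thus $\Phi'=\Phi_{w'}$ is as required.
\end{proof}

For the other direction we single out particular changes of control. They
mimic Safra's construction, which is thus used in the proof but is not part of
the calculus.

A \emph{Safra list} is a sequence $L=(A_1,\dots,A_r)$ of non-empty subsets of
$V$ such that (i) for $h<h'$, the set $A_{h'}$ is contained in $A_h$ or
disjoint from it, and (ii) no $A_h$ is covered by the later sets. By (ii),
each set has an element that lies in no later set, so $r\le m$. Assume $k=m$.
Let $\bff_L$ be the tuple with $\dom f_h=A_h$ for $h\le r$, where $f_h(v)=1$
iff $v$ lies in a later set, and with $f_h$ empty for $h>r$. It is laminar by
(i), and it determines $L$.

Given $L$, a counter $c\ge1$, and a set $E$ of edges, the \emph{update}
$(L',c')$ is obtained as follows.
\begin{enumerate}
\item Let $\chi(u)\in\{0,1\}^r$ have a $1$ at place $h$ iff $u\in A_h$. For
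  each $v$ with an incoming edge, choose $(u_v,b_v,v)\in E$ so that
  $(\chi(u_v),b_v)$ is lexicographically greatest.
\item Form the \emph{extended list}. It consists of the sets
  $A'_h:=\{v\mid u_v\in A_h\}$ for $h=1,\dots,r$, followed by the singletons
  $\{v\}$ with $b_v=1$, in any order.
\item Go through the extended list from left to right, ignoring sets that have
  been deleted. Delete the current set if it is empty. If it is non-empty and
  covered by the remaining later sets, say that it \emph{flashes}, and delete
  all later sets contained in it. The result is $L'$.
\item Let $i\le r$ be the largest number such that none of $A'_1,\dots,A'_i$
  was deleted. If one of these sets flashed, let $c':=\down_h(c)$, where
  $A'_h$ is the first that did. Otherwise let $c':=\up_i(c)$.
\end{enumerate}

\begin{lemma}\label{lem:safra}
  Let $k=m$.
  \begin{enumerate}
  \item $L'$ is a Safra list, and $(\bff_L,c)\to_E(\bff_{L'},c')$.
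  \item Suppose that, for every $\tau\in\N$, we have $c_\tau\ge1$ and
    $(L_{\tau+1},c_{\tau+1})$ is the update of $(L_\tau,c_\tau)$ by $E_\tau$.
    Then every sequence of edges $(v_\tau,b_\tau,v_{\tau+1})\in E_\tau$,
    $\tau\in\N$, contains only finitely many edges of weight $1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Preimages under $v\mapsto u_v$ preserve inclusion and disjointness, so
  the extended list satisfies (i), and so does $L'$. A set that flashes is
  disjoint from all later sets of $L'$, and a surviving set that does not
  flash is not covered by them. This gives (ii).

  Write $\bff=\bff_L$ and $\bff'=\bff_{L'}$. Let $h\le i$, so that
  $\dom f'_h=A'_h$, and let $v\in A'_h$. Then $u_v\in\dom f_h$. If $v$ lies in
  a later set of the extended list, then $u_v$ lies in a later set of $L$ or
  $b_v=1$, so $f_h(u_v)+b_v\ge1$. Hence $f_h\ge_Ef'_h$. If $A'_h$ flashes,
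  then $f_h(u_v)+b_v\ge1$ and $f'_h(v)=0$ for all $v\in A'_h$, so
  $f_h>_Ef'_h$. The two choices of $c'$ therefore satisfy (b) and (a) of
  Definition~\ref{def:legal}, respectively.

  (2) Let $i_\tau$ be the number $i$ of the update at time $\tau$, and let
  $g:=\liminf i_\tau$. From some time on, $i_\tau\ge g$. Then
  $c_{\tau+1}\le_gc_\tau$, and $c_{\tau+1}<_gc_\tau$ if one of the first $g$
  sets flashes. As the scale is finite, from some time on none of the first
  $g$ sets is deleted or flashes. We consider only such times.

  Let $\chi_\tau$ be the function $\chi$ for $L_\tau$, and let $u_\tau$ be the
  source of the edge chosen for $v_{\tau+1}$ at time $\tau$. Then
  $\chi_\tau(u_\tau)\ge\chi_\tau(v_\tau)$ lexicographically, and
  $\chi_{\tau+1}(v_{\tau+1})$ agrees with $\chi_\tau(u_\tau)$ at the first $g$
  places. So the prefix of length $g$ of $\chi_\tau(v_\tau)$ never decreases,
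  and it is eventually constant. From then on, $\chi_\tau(u_\tau)$ and
  $\chi_\tau(v_\tau)$ agree at the first $g$ places. Again we consider only
  such times. Observe also:
  \begin{itemize}
  \item[$(*)$] If $v_{\tau+1}$ lies in a set of the extended list beyond place
    $g$, then the first such set is not deleted.
  \end{itemize}
  Indeed, this set is non-empty, and an earlier set containing it must be one
  of the first $g$ sets, which do not flash.

  Suppose that $b_\tau=1$ at such a time. Either the edge chosen for
  $v_{\tau+1}$ has weight $1$, or $\chi_\tau(u_\tau)>\chi_\tau(v_\tau)$, in
  which case $u_\tau$ lies in a set beyond place $g$. In both cases $(*)$
  shows that $v_{\tau+1}$ lies in a set of $L_{\tau+1}$ beyond place $g$.

  Let $j_\tau$ be the first place beyond $g$ at which $L_\tau$ contains
  $v_\tau$, if there is one. We have just seen that $j_\tau$ is defined at
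  some time. Whenever it is defined, $\chi_\tau(u_\tau)\ge\chi_\tau(v_\tau)$
  implies that there is a first place $j'>g$ at which $L_\tau$ contains
  $u_\tau$, and that $j'\le j_\tau$. By $(*)$, the set $A'_{j'}$ survives.
  Hence $j_{\tau+1}$ is defined and equals $j'$ minus the number of sets
  deleted before place $j'$. So $j_\tau$ is eventually equal to a constant
  $j>g$, and from then on none of the first $j$ sets is deleted. Thus
  $i_\tau\ge j$ for almost all $\tau$, contrary to the definition of $g$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:aut}.}
For the \emph{only if}-direction, apply Lemma~\ref{lem:good} to the set of all
bodies. By Properties~1 and~2, the state $(\emptyset;\kappa_0)$ and some
initial state are good. By Property~2, a good state $q$ has no clash and a
positive counter. By Property~3, every factor $\Delta_{t,\kappa'}(q)$ with
$q\to_t\kappa'$ contains a good state. So every good state has a transition to
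good states, and all good states are active.

For the \emph{if}-direction, fix for each active state a transition whose
components are active. The worlds of our model are the active states of the
form $q=(\Phi;\bff_L,c)$ with $L$ a Safra list. An active initial state is of
this form, with $L$ empty. For a step $t$ applicable to $\Phi$, let $(L',c')$
be the update of $(L,c)$ by $E_t(\Phi)$, and let $q\cdot t$ be the component
of the fixed transition in direction $(t,(\bff_{L'},c'))$. By
Lemma~\ref{lem:safra}.1, $q\cdot t$ is a world with control $(\bff_{L'},c')$
and with a set of paths from $\expa{\Phi^t}$. The successors of $q$ in the
model are the worlds $q\cdot t$ for the $\Diamond$-links $t\in\Phi$. An atom
holds at $q$ iff a path in $\Phi$ addresses it.

Starting at an active initial state, Eve keeps the current path inside the set
$\Phi$ of the current world $q$. At a $\vee$-path she chooses a child in
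$\Phi$, and at a $\Diamond$-link $t$ she moves to $q\cdot t$. All other moves
preserve this invariant, because $\Phi$ is expanded and $q\cdot t$ contains
$\Phi^t$. Since worlds are clash-free, she wins all finite plays.

Suppose that the largest priority visited infinitely often in some play is
$2j-1$, and consider a tail of the play without larger priorities. If the tail
contains infinitely many modal moves, it passes through worlds
$q_{\tau+1}=q_\tau\cdot t_\tau$, with sets of paths $\Phi_\tau$. The part from
entering $q_\tau$ to entering $q_{\tau+1}$ is a $t_\tau$-walk in $\Phi_\tau$.
These walks yield consecutive edges in the sets $E_{t_\tau}(\Phi_\tau)$,
between elements of $X\times\{j\}$, and infinitely many of them have weight
$1$. Since active states have positive counters, this contradicts
Lemma~\ref{lem:safra}.2.

Otherwise the play eventually makes no modal move and stays at one world $q$,
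with set of paths $\Phi$. Its local links yield consecutive edges in
$E_\circ(\Phi)$, infinitely many of weight $1$. The states $q$, $q\cdot\circ$,
$(q\cdot\circ)\cdot\circ,\dots$ are active, and they all have the set of paths
$\Phi$ because $\expa\Phi=\{\Phi\}$. This again contradicts
Lemma~\ref{lem:safra}.2. So Eve wins, and (\ref{eq:count}) bounds the number
of worlds. \qed

\subsection{The Inverse Calculus}

As in \cite{Voronkov,BT}, a comma between paths or sets of paths denotes their
union. Informally, deriving $(\Gamma;\bff,c)$ shows that the monitors $\bff$
exceed the bound $c$ wherever $\Gamma$ holds. For $c=T$, this means that
$\Gamma$ holds nowhere.

\begin{definition}[The inverse calculus with controls]
  The \emph{axioms} of \IC{} are the sequent $(\emptyset;\bfo,0)$ and the
  sequents $(\pi_1,\pi_2;\kappa_0)$ in which $\pi_1,\pi_2$ form a clash. The
  \emph{rules} are shown in Figure~\ref{fig:rules}. Let $\mcS_0$ be the set of
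  axioms. We write $\mcS\vdash\mcS'$ if $\mcS'$ arises from $\mcS$ by adding
  the conclusion of an inference with premises in $\mcS$, and $\mcS_0^\vdash$
  for the set of all derivable sequents. A \emph{refutation} is a sequent
  $(\Gamma;\kappa_0)$ with $\Gamma\subseteq\{x_G\}$.
\end{definition}

\begin{figure}[t]
  \[
    (\wedge_l)\ \frac{\Gamma,\pi{\wedge_l};\kappa}{\Gamma,\pi;\kappa}
    \qquad
    (\wedge_r)\ \frac{\Gamma,\pi{\wedge_r};\kappa}{\Gamma,\pi;\kappa}
    \qquad
    (\vee)\ \frac{\Gamma_l,\pi{\vee_l};\kappa_l\qquad
                  \Gamma_r,\pi{\vee_r};\kappa_r}{\Gamma_l,\Gamma_r,\pi;\kappa}
  \]
  \[
    (\mathit{var})\ \frac{\Gamma,y;\kappa}{\Gamma,\pi;\kappa}
    \qquad
    (\mathit{step}_t)\ \frac{\Lambda;\lambda}{\Gamma;\kappa}
  \]
  In $(\vee)$, the control $\kappa$ is a $\sqsubseteq$-minimal upper bound of
  $\kappa_l$ and $\kappa_r$. In $(\mathit{var})$, the path $\pi$ is a local
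  link to $y$. In $(\mathit{step}_t)$, the conclusion is $\sqsubseteq$-minimal
  among the sequents with $(\Gamma;\kappa)\to_t\lambda$ and
  $\Lambda\subseteq\Gamma^t$.
  \caption{Inference rules of \IC}
  \label{fig:rules}
\end{figure}

For example, $\mu x.\Box x\wedge\nu y.\Diamond y$ is equivalent to the system
with equations $x_G=x\wedge y$, $x=\Box x$, and $y=\Diamond y$, where $x$ has
priority $1$ and the other variables have priority $0$. It is unsatisfiable,
but has no clash. Let $c_1<\dots<c_l=T$ be the values of $\up_1$, and assume
$l\ge2$. Let $\bff=(f,\emptyset,\dots,\emptyset)$, where $f$ maps $(x,1)$ to
$0$ and is undefined elsewhere. The path $y$ is a $\Diamond$-link, and
$f>_Ef$ for $E=E_y(\{x,y\})$. We derive in turn
\[
  (\emptyset;\bfo,0),\quad(\emptyset;\bff,c_1),\quad(x,y;\bff,c_2),\quad\dots,
  \quad(x,y;\bff,T),\quad(x,y;\kappa_0).
\]
The first and the last inference use $(\mathit{step}_\circ)$, and the others
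use $(\mathit{step}_y)$. Two $(\mathit{var})$- and two $\wedge$-inferences now
give the refutation $(x_G;\kappa_0)$.

\subsection{The Correspondence}

\begin{definition}
  For a set $\mcS$ of sequents, $\comp\mcS$ is the set of states $q$ of
  $\mfA_G$ such that $(\Gamma;\kappa)\sqsubseteq q$ for some
  $(\Gamma;\kappa)\in\mcS$. For a single sequent we write
  $\comp{\Gamma;\kappa}$.
\end{definition}

\begin{theorem}[Mutual simulation for the $\mu$-calculus]\label{thm:sim}
  For every system $G$ and every scale, the following hold.
  \begin{enumerate}
  \item If $Q_0\vtr^*P$, then $\mcS_0\vdash^*\mcS$ for some $\mcS$ with
    $P\subseteq\comp\mcS$.
  \item If $\mcS_0\vdash^*\mcS$, then $Q_0\vtr^*P$ for some $P$ with
    $\comp\mcS\subseteq P$.
  \end{enumerate}
\end{theorem}

If $G$ comes from a \K-formula and the scale is the standard one, then
$d=m=k=0$ and $T=1$. The paths are those of \cite{BT}, and there are no local
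links. The axiom with counter $0$ is a premise of no inference,
$(\mathit{step}_\circ)$ only repeats its premise, and the other step rules are
the rules $(\Diamond)$ and $(\Diamond^+)$ of \cite{BT}. The states with
counter $1$ form the automaton of \cite{BT}, apart from additional directions
that lead to the same state or to the empty state. So Theorem~\ref{thm:sim}
contains Theorem~2 of \cite{BT}.

\begin{corollary}\label{cor:main}
  $Q_0^\vtr=\comp{\mcS_0^\vdash}$. Over the standard scale, $G$ is
  unsatisfiable iff $\mcS_0^\vdash$ contains a refutation, and $\mcS_0^\vdash$
  can be computed in time $2^{O(n+nd\log n)}$.
\end{corollary}

We begin with the second part of the theorem, treating in turn the axioms, the
rules that stay within a state, and the step rule.

\begin{lemma}\label{lem:axioms}
  $\comp{\mcS_0}=Q_0$.
\end{lemma}

\begin{proof}
  Both sets consist of the states that have a clash or the counter $0$. For
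  $Q_0$, this uses that all factors $\Delta_{t,\kappa'}(q)$ are non-empty.
\end{proof}

\begin{lemma}\label{lem:local}
  A state that is subsumed by the conclusion of a $(\wedge_l)$-,
  $(\wedge_r)$-, $(\vee)$-, or $(\mathit{var})$-inference is subsumed by one
  of its premises.
\end{lemma}

\begin{proof}
  The state is expanded and contains $\pi$. According to the type of $\pi$, it
  therefore contains both children, one child, or the target of $\pi$. The
  control of each premise subsumes that of the conclusion.
\end{proof}

\begin{lemma}\label{lem:step}
  Let $(\Gamma;\kappa)$ be inferred from $(\Lambda;\lambda)$ by
  $(\mathit{step}_t)$, and let $P\supseteq Q_0\cup\comp{\Lambda;\lambda}$.
  Then $P\vtr^*P\cup\comp{\Gamma;\kappa}$.
\end{lemma}

\begin{proof}
  Let $q\in\comp{\Gamma;\kappa}\setminus Q_0$, with set of paths $\Phi$. Then
  $t$ is applicable to $\Phi$, and $E_t(\Gamma)\subseteq E_t(\Phi)$. The
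  relations $f\ge_Ef'$ and $f>_Ef'$ persist when $f$ and $E$ grow. The counter
  of $q$ is positive and at most that of $\kappa$, and $\up_i$ and $\down_i$
  are monotone. Hence $(\Gamma;\kappa)\to_t\lambda$ implies $q\to_t\lambda$.
  Since $\Lambda\subseteq\Gamma^t\subseteq\Phi^t$, we have
  $\Delta_{t,\lambda}(q)\subseteq\comp{\Lambda;\lambda}\subseteq P$. So the
  emptiness test can add all these states $q$, one at a time.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:sim}.2.}
Use induction on the length of the derivation, starting from
Lemma~\ref{lem:axioms}. A step inference is simulated by
Lemma~\ref{lem:step}. The other inferences leave $\comp\mcS$ unchanged, by
Lemma~\ref{lem:local}. \qed

\medskip
For the first part, the calculus has to undo expansions.

\begin{lemma}\label{lem:expand}
  If $\expa\Psi\times\{\kappa\}\subseteq\comp\mcS$, then a sequent
  $\sqsubseteq(\Psi;\kappa)$ can be derived from $\mcS$.
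\end{lemma}

\begin{proof}
  The hypothesis is equivalent to $(\Phi;\kappa)\in\comp\mcS$ for all expanded
  $\Phi\supseteq\Psi$. It is thus inherited by supersets of $\Psi$, and we use
  induction on $|\Pi_G\setminus\Psi|$. If $\Psi$ is expanded, the required
  sequent is already in $\mcS$. Otherwise, some $\pi\in\Psi$ violates the
  definition of an expanded set.

  If $\pi$ is an $\wedge$-path or a local link, let $\pi'\notin\Psi$ be a
  missing child or the missing target. By induction we derive some
  $(\Lambda;\lambda)\sqsubseteq(\Psi,\pi';\kappa)$. If $\pi'\notin\Lambda$, we
  are done. Otherwise $(\wedge_l)$, $(\wedge_r)$, or $(\mathit{var})$ gives
  $(\Lambda\setminus\{\pi'\},\pi;\lambda)\sqsubseteq(\Psi;\kappa)$.

  If $\pi$ is a $\vee$-path, both its children are missing. By induction we
  derive $(\Lambda_l;\lambda_l)\sqsubseteq(\Psi,\pi{\vee_l};\kappa)$ and
  $(\Lambda_r;\lambda_r)\sqsubseteq(\Psi,\pi{\vee_r};\kappa)$. If one of them
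  lacks the added child, we are done. Otherwise, note that $\kappa$ is an
  upper bound of $\lambda_l$ and $\lambda_r$. As there are finitely many
  controls, some minimal upper bound $\lambda$ satisfies
  $\lambda\sqsubseteq\kappa$. Applying $(\vee)$ with this control removes both
  children and gives a sequent $\sqsubseteq(\Psi;\kappa)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:sim}.1.}
We again use induction, starting from Lemma~\ref{lem:axioms}. Let
$Q_0\subseteq P\subseteq\comp\mcS$ and $P\vtr P\cup\{q\}$, where
$q=(\Phi;\kappa)\notin P$. Every tuple of the product $\Delta(q)$ has a
component in $P$, so some factor $\Delta_{t,\kappa'}(q)$ is contained in $P$.
If this factor is $\{(\emptyset;\kappa_0)\}$, then $\mcS$ contains the least
sequent $(\emptyset;\kappa_0)$, which subsumes $q$.

Otherwise, $q\to_t\kappa'$ and
$\expa{\Phi^t}\times\{\kappa'\}\subseteq\comp\mcS$. By Lemma~\ref{lem:expand},
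we derive some $(\Lambda;\lambda)\sqsubseteq(\Phi^t;\kappa')$. The conditions
of Definition~\ref{def:legal} persist when the monitors $f'_h$ shrink and $c'$
grows, so $q\to_t\lambda$. Thus $q$ satisfies the side condition of
$(\mathit{step}_t)$, except possibly for minimality. Some minimal sequent that
satisfies it subsumes $q$, and we infer this sequent. \qed

\paragraph{Proof of Corollary~\ref{cor:main}.}
The two parts of Theorem~\ref{thm:sim} give the two inclusions. By
Theorem~\ref{thm:aut}, it follows that $G$ is unsatisfiable iff
$\expa{\{x_G\}}\times\{\kappa_0\}\subseteq\comp{\mcS_0^\vdash}$. A derivable
refutation implies this inclusion, and Lemma~\ref{lem:expand} gives the
converse.

The set $E_t(\Gamma)$ is computed by graph reachability in time polynomial in
$n$. Hence the scale can be constructed, and all inferences can be listed and
checked for minimality, in time polynomial in the bound (\ref{eq:count}). The
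same is then true of saturation. \qed

\section{Optimizations}\label{sec:opt}

The calculus refers to the automaton nowhere, and it creates sequents only
when an inference calls for them. We show that many of these need not be kept,
and that a much smaller scale can be sufficient.

\subsection{Subsumed sequents}

Call $\mcS\subseteq\mcS_0^\vdash$ \emph{saturated up to subsumption} if every
axiom, and every conclusion of an inference with premises in $\mcS$, is
subsumed by a member of $\mcS$.

\begin{corollary}
  If $\mcS$ is saturated up to subsumption, then $\comp\mcS=Q_0^\vtr$. Over
  the standard scale, $\mcS$ contains a refutation iff $G$ is unsatisfiable.
\end{corollary}

\begin{proof}
  By Corollary~\ref{cor:main}, $\comp\mcS\subseteq Q_0^\vtr$, and a refutation
  in $\mcS$ implies unsatisfiability. For the converses, note that the proofs
  of Lemma~\ref{lem:expand} and Theorem~\ref{thm:sim}.1 use only one property
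  of an axiom or a derived sequent, namely that it subsumes a given sequent.
  They therefore remain valid if each axiom and each conclusion is at once
  replaced by a member of $\mcS$ that subsumes it.
\end{proof}

Thus it suffices to store an antichain of sequents.

\subsection{Small scales}

Over the standard scale, even the refutation in our example has to count very
far. However, the range of the counter need only reflect the derivation at
hand.

\begin{lemma}\label{lem:small}
  Let $U$ be an $s$-universal scale of any height. Suppose that a refutation
  is derived over $U$, and that this refutation and the sequents it depends on
  have at most $s$ different bodies. Then $G$ is unsatisfiable.
\end{lemma}

\begin{proof}
  Suppose that $G$ is satisfiable, and apply Lemma~\ref{lem:good} to the set
  of these bodies. The refutation is good by Property~1. A good conclusion has
  a good premise, by Property~3 for the step rule, and by Property~2 and
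  Lemma~\ref{lem:local} for the other rules. So some axiom is good, which
  contradicts Property~2.
\end{proof}

A prover can therefore try small scales first and fall back on the standard
one. The derivation in our example has eight bodies, so the scale $[8]$ of
height $1$ suffices for it.

\section{Lower Bounds}

We now show that the running time in Corollary~\ref{cor:main} is optimal for
each fixed positive index, and that the number of worlds in
Theorem~\ref{thm:aut} is optimal for all positive indices. Both proofs use the
fact that a block $\Box^N$ inside a fixpoint formula carries $N$ traces at
once, so that it can act as a memory with $N$ registers. We describe the use
of this memory by games, whose plays resemble the sequences of size-change
graphs in \cite{LJB}.

\begin{definition}[Register Game]
  Let $N$ be a power of two and $P\ge1$. A \emph{register game} with registers
  $0,\dots,N-1$ and top priority $P$ has a finite set of vertices, one of them
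  initial. Each vertex $q$ belongs to Eve or to Adam, has successors $s_0(q)$
  and $s_1(q)$, which may coincide, and carries an instruction $\add(i,j,p)$
  or $\set(i,j,p)$, where $i,j$ are registers and $0\le p\le P$.

  A play $q_0q_1\dots$ determines a graph on the pairs $(h,t)$ of a register
  and a time. If $q_t$ carries $\add(i,j,p)$ or $\set(i,j,p)$, there is an arc
  of priority $p$ from $(i,t)$ to $(j,t+1)$. There is also an arc of priority
  $0$ from $(h,t)$ to $(h,t+1)$ for every $h$, except for $h=j$ in the case of
  $\set$. A \emph{thread} is an infinite path in this graph. It is \emph{bad}
  if the largest priority occurring infinitely often on it is odd. Eve wins
  the play iff there is no bad thread.

  A \emph{description of size $r$}, where $r\ge\log N$, represents the
  vertices by bit strings. It consists of the initial vertex and a Boolean
  circuit with at most $r$ gates, inputs included, that computes owners,
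  successors, and instructions.
\end{definition}

Vertices for which we name no instruction carry $\add(0,0,0)$, which has no
effect.

A \emph{strategy graph} is a directed graph whose nodes are labelled by
vertices and are reachable from a root, which is labelled by the initial
vertex. A node labelled $q$ has at least one successor, all its successors are
labelled $s_0(q)$ or $s_1(q)$, and both labels occur if $q$ belongs to Adam.
The graph is \emph{winning} if Eve wins along every infinite path from the
root. The tree of plays of a winning strategy for Eve is such a graph.

\begin{lemma}\label{lem:encode}
  From a register game with a description of size $r$ one can compute, in time
  polynomial in $N+P+r$, a formula $G$ of size $O(N+P)+r^{O(1)}$ and with
  priorities at most $P$ such that the following hold.
  \begin{enumerate}
  \item If there is a winning strategy graph, then $G$ is satisfiable.
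  \item Every model of $G$ yields a winning strategy graph with no more nodes
    than the model has worlds.
  \end{enumerate}
  For $P=1$, the formula has four fixpoint variables and alternation depth
  two, and it can be written with $O(N)+r^{O(1)}$ bits.
\end{lemma}

\begin{proof}
  Each move of the game is spread over a \emph{block} of $2N$ worlds. A world
  carries, in binary, a \emph{code} $(q,\tau)$ that consists of a vertex and a
  \emph{clock} $\tau<2N$. For $b\in\{0,1\}$, the $b$-th successor of
  $(q,\tau)$ is $(q,\tau+1)$ if $\tau<2N-1$, and $(s_b(q),0)$ otherwise. Let
  $i,j,p$ be the parameters of the instruction of $q$. A circuit of size
  $r^{O(1)}$ computes from a code its two successors, the bits of $p$, and the
  following signals:
  \begin{itemize}
  \item $\mathit{load}$ holds iff $\tau=i$;
  \item $\mathit{store}$ holds iff $\tau=N+j$;
  \item $\mathit{erase}$ holds iff $\tau=N+j$ and the instruction is a $\set$;
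  \item $\mathit{adam}$ holds iff $\tau=2N-1$ and $q$ belongs to Adam.
  \end{itemize}
  We use one atom for each gate and one more atom $\delta_1$, and we put
  $\delta_0:=\neg\delta_1$. Let $H$ be the negation normal form of the
  conjunction of the formulae that define the gates, the formula
  \[
    (\Diamond\delta_0\vee\Diamond\delta_1)\wedge
    (\mathit{adam}\to(\Diamond\delta_0\wedge\Diamond\delta_1)),
  \]
  and the formulae
  \[
    (g\to\Box(\delta_b\to a))\wedge(\neg g\to\Box(\delta_b\to\neg a)),
  \]
  where $b\in\{0,1\}$, $a$ is a bit of the code, and $g$ is the gate that
  computes this bit of the $b$-th successor. Let $\mathit{init}$ state that
  the code consists of the initial vertex and the clock $0$.

  Suppose that $\mathit{init}$ holds at the root of a model and $H$ at all
  reachable worlds. Then the reachable worlds with clock $0$, joined by the
  paths of length $2N$, form a strategy graph. Conversely, every strategy
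  graph gives such a model with the same plays. Its worlds are the triples
  $(u,\tau,b)$ of a node, a clock, and a bit, where $\delta_b$ holds. For
  $\tau<2N-1$, the only successor is $(u,\tau+1,0)$. For $\tau=2N-1$ and $u$
  labelled $q$, the successors are the triples $(u',0,b')$ such that $u'$ is a
  successor of $u$ labelled $s_{b'}(q)$.

  It remains to express the winning condition. Let $\mathit{Sel}$ be a
  decision tree with $P+1$ leaves that tests bits of $p$ and ends in the
  fixpoint variable $Y_p$. Its inner nodes have the form
  $(\neg a\vee S_1)\wedge(a\vee S_0)$. Let $\eta_p$ be $\mu$ for odd $p$ and
  $\nu$ for even $p$, and put
  \begin{align*}
    C&:=\nu Z.\,\Box\bigl((\mathit{store}\vee Z)\wedge
                          (\neg\mathit{store}\vee\mathit{Sel})\bigr),\\
    F&:=\eta_PY_P\cdots\eta_0Y_0.\,\Box^N\bigl((\mathit{erase}\vee Y_0)\wedge
                          (\neg\mathit{load}\vee C)\bigr),\\
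    G&:=\mathit{init}\wedge\nu W.\,(H\wedge F\wedge\Box W).
  \end{align*}
  We give $Y_p$ the priority $p$, and $Z$ and $W$ the priority $0$. The claims
  about size and construction time are immediate. For the number of bits, note
  that $\Box^N$ contains no atom and no variable.

  Consider the evaluation game for $F$ in a model as above. In every
  disjunction of $F$ the left disjunct is a literal. So we may assume that Eve
  chooses it if it is true, and chooses the right disjunct otherwise. She then
  wins all finite plays, and all remaining choices are Adam's.

  Fix an infinite path from the root, and number its blocks from $0$. Identify
  the pair $(h,t)$, for $t\ge1$, with the position at which the play enters
  $\Box^N$ at clock $N+h$ of block $t-1$. From there the play reaches the
  conjunction under $\Box^N$ at clock $h$ of block $t$, where $\mathit{erase}$
  is false. Adam has at most two ways to avoid losing.
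  \begin{itemize}
  \item He takes the left conjunct, passes $Y_0$, and reaches the conjunction
    again at clock $N+h$. There $\mathit{load}$ is false, so he can go on only
    through $Y_0$, and only if $\mathit{erase}$ is false. This leads to
    $(h,t+1)$ with priority $0$, unless $h=j$ and the instruction is a $\set$.
  \item If $h=i$, he can enter $C$. He must then repeat $Z$ until clock $N+j$
    of the same block, where he must follow $\mathit{Sel}$ to $Y_p$. This
    leads to $(j,t+1)$, and the largest priority on the way is $p$.
  \end{itemize}
  These are exactly the arcs that leave $(h,t)$. An infinite play that starts
  at $F$ enters $\Box^N$ at a clock $\ge N$, either at once or after $N$ modal
  moves, and from then on it follows a thread. Conversely, a tail of every
  thread is followed by a play that starts at $F$. Hence $F$ holds at all
  reachable worlds iff no path from the root has a bad thread, that is, iff
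  the strategy graph is winning.
\end{proof}

For the first lower bound, we let each register hold a number of
$\Theta(\log N)$ bits. The number is never written down in a world. Eve has to
announce it when it is needed, and repeated false announcements create a bad
thread.

\begin{theorem}[Running time]\label{thm:time}
  There is $\varepsilon>0$ such that no deterministic Turing machine decides
  satisfiability of $\mu$-calculus formulae of $n$ bits in time
  $O(2^{\varepsilon n\log n})$. This holds already for formulae with index
  one, alternation depth two, and four fixpoint variables.
\end{theorem}

\begin{proof}
  Let $\ell$ denote the length of an input word. By the time hierarchy theorem
  \cite{HartS}, some language $\mathcal L$ can be decided in time
  $2^{O(\ell2^\ell)}$, but not in time $O(2^{\ell2^\ell})$. For
  $S(\ell)\ge\log\ell$, deterministic time $2^{O(S)}$ equals alternating space
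  $O(S)$ \cite{CKS}. So $\mathcal L$ is accepted by an alternating machine $M$
  in space $O(\ell2^\ell)$. We may assume that $M$ has a single binary tape,
  which initially holds a code of the input followed by zeros, that each
  non-halting configuration has two transitions, and, after adding a step
  counter, that all computations halt.

  Choose a constant $a\ge1$ such that, with $B:=2^{\ell+a}$, the used part of
  the tape fits into $B$ \emph{segments} of $\log B$ bits. We read the content
  of a segment as a number below $B$. For a given input we define a game with
  $N:=4B$ registers and top priority $1$. Among the registers are $K_v$, $R_b$,
  and $R'_b$ for $0\le v,b<B$, and one more register $z$. To \emph{write $v$
  to segment $b$} means to execute
  \[
    \set(K_v,R_b,0)\quad\text{and}\quad\set(K_{B-1-v},R'_b,0).
  \]
  A play consists of rounds of the following form.
  \begin{enumerate}
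  \item For $v=B-1,\dots,1$, in this order, execute $\add(K_v,K_{v-1},1)$.
  \item Execute $\set(K_0,z,0)$. Write to each segment its initial content,
    and reset the state and the head position of $M$.
  \item Repeat the following while the state is not halting. Execute
    $\add(z,z,1)$. Let $b$ be the segment under the head. Eve announces a
    number $v<B$, bit by bit. Execute
    \[
      \add(R_b,K_v,0)\quad\text{and}\quad\add(R'_b,K_{B-1-v},0).
    \]
    Eve chooses a transition if the state is existential, and Adam does if it
    is universal. Apply it as if segment $b$ contained $v$: update the state
    and the head position, and write the resulting content to segment $b$.
  \item If $M$ has accepted, begin a new round. If it has rejected, or as soon
    as the head leaves the $B$ segments, execute $\add(z,z,1)$ forever.
  \end{enumerate}
  A vertex records the place in this program, the state, the head position,
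  and a constant number of numbers below $B$. It does not record the tape. So
  the game has a description of size $\ell^{O(1)}$, computable in polynomial
  time, with the input word built into the circuit.

  \medskip\noindent\textit{Claim.} There is a winning strategy graph iff $M$
  accepts.

  \medskip\noindent\textit{Proof of the claim.} If $M$ accepts, let Eve
  announce the true contents and follow an accepting strategy of $M$. Then
  every round ends. A path that enters $z$ cannot leave this register and is
  cut off by the next $\set(K_0,z,0)$, so no thread visits $z$. Give $K_v$ the
  value $v$, give $R_b$ and $R'_b$ the value of the register from which they
  were last set, and give unused registers the value $0$. After the first
  execution of phase~2, no arc between registers other than $z$ increases the
  value, and every such arc of priority $1$ decreases it. Hence no thread is
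  bad.

  Suppose that $M$ does not accept, and take any strategy graph. It contains a
  play in which Adam, in every round, follows a rejecting strategy of $M$ for
  as long as Eve's announcements in that round are true. If this play has a
  last round, there is a bad thread that stays in $z$. Otherwise every round
  ends with acceptance, and so contains a false announcement. At the first one
  of a round, let $u$ be the true content of the segment $b$, and let $v\ne u$
  be the announced one. Then $u$ is the number last written to $b$. Within
  this round there are thus paths from $K_u$ through $R_b$ to $K_v$, and from
  $K_{B-1-u}$ through $R'_b$ to $K_{B-1-v}$. One of them leads from some
  $K_\alpha$ to some $K_\beta$ with $\alpha<\beta$.

  One pair $(\alpha,\beta)$ arises in infinitely many rounds. The registers
  $K_v$ are never the target of a $\set$, so a thread can wait in them. Let it
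  wait in $K_\alpha$ for such a round, move to $K_\beta$, descend to
  $K_\alpha$ along arcs of priority $1$ in phase~1 of the next round, and
  repeat this forever. This thread is bad, which proves the claim.

  \medskip
  By Lemma~\ref{lem:encode}, we can compute in time $2^{O(\ell)}$ a formula of
  the stated kind that is satisfiable iff the input belongs to $\mathcal L$.
  It has $n\le\gamma2^\ell$ bits, for a constant $\gamma$ that depends only on
  $M$. For large $\ell$ we have $n\log n\le2\gamma\ell2^\ell$. A machine as in
  the theorem, with $\varepsilon=1/(2\gamma)$, would therefore decide
  $\mathcal L$ in time $O(2^{\ell2^\ell})$, which is impossible.
\end{proof}

For the second lower bound, each register carries its own parity condition.
All registers share the same $2d+1$ fixpoint variables $Y_p$, so a formula of
size $O(N+d)$ imposes $Nd$ obligations. The game is adapted from Horn's
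example for Streett games \cite{Horn}, and the induction follows the method of
Dziembowski, Jurdzi\'nski, and Walukiewicz \cite{DJW}. What is new is its
encoding by so short a formula.

\begin{theorem}[Size of models]\label{thm:models}
  Let $N\ge2$ be a power of two and $1\le d\le N$. There is a satisfiable
  formula of size $O(N)$ and index at most $d$ such that every model of it has
  at least
  \[
    \frac{(Nd)!}{(d!)^N}\;\ge\;(N!)^d
  \]
  worlds.
\end{theorem}

\begin{proof}
  An \emph{item} is a pair $(i,a)$ of a register $i$ and a number $a\in[d]$.
  An \emph{offer} is an ordered pair of items with different registers. From
  the initial vertex, Adam names an offer bit by bit. A string that encodes no
  offer leads back to the initial vertex. Eve then chooses one of the two
  items, say $(i,a)$, to be \emph{granted}, and the other one, $(i',a')$, is
  \emph{requested}. The game executes $\set(i,i,2a)$ and $\set(i',i',2a'-1)$
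  and returns to the initial vertex. This game has top priority $2d$ and a
  description of size $(\log N)^{O(1)}$. By Lemma~\ref{lem:encode}, its
  formula has size $O(N)$ and index at most $d$.

  A thread never changes its register, and it sees the priorities of all
  grants and requests for that register from its start on. Eve wins by
  alternating her answers, separately for each offer. Indeed, an item that is
  requested infinitely often is then granted infinitely often. So the formula
  is satisfiable.

  By Lemma~\ref{lem:encode}.2, it remains to bound the size of a finite
  winning strategy graph from below. Let $W$ be the set of its nodes that are
  labelled by the initial vertex. For each $w\in W$ and each offer $o$, fix a
  path from $w$ on which Adam names $o$ and which ends at the next node
  $w\cdot o$ in $W$. This path determines Eve's answer to $o$ at $w$. For
  $h\in\{0,\dots,d\}^N$, call an offer \emph{$h$-bounded} if both its items
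  $(i,a)$ satisfy $a\le h_i$. Put $M(h):=(\sum_ih_i)!/\prod_ih_i!$.

  \medskip\noindent\textit{Claim.} If $W'\subseteq W$ is non-empty and closed
  under $w\mapsto w\cdot o$ for all $h$-bounded offers $o$, then
  $|W'|\ge M(h)$.

  \medskip\noindent\textit{Proof of the claim.} We use induction on
  $\sum_ih_i$. If at most one $h_i$ is positive, then $M(h)=1$. Otherwise,
  consider any $i$ with $h_i>0$. Call a sequence of $h$-bounded offers, made
  from a given node, \emph{$i$-quiet} if no answer to it grants $(i,h_i)$.

  There is a node $w_i\in W'$ from which no $i$-quiet sequence produces a
  request of $(i,h_i)$. If not, we could concatenate such sequences forever
  within $W'$. The thread in register $i$ would then see the priority $2h_i-1$
  infinitely often and eventually no larger one, although the graph is
  winning.

  Let $W_i\subseteq W'$ be the set of nodes reached from $w_i$ by $i$-quiet
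  sequences, including $w_i$ itself. At a node of $W_i$, Eve grants $(i,h_i)$
  whenever it occurs in an $h$-bounded offer, since the other answer would
  extend an $i$-quiet sequence by a request of this item. For $i\ne j$ with
  $h_i,h_j>0$, the offer $((i,h_i),(j,h_j))$ therefore shows that
  $W_i\cap W_j=\emptyset$.

  Let $h^{(i)}$ arise from $h$ by decreasing $h_i$ by one. An
  $h^{(i)}$-bounded offer does not contain $(i,h_i)$, so $W_i$ is closed under
  these offers. By induction and the recurrence for multinomial coefficients,
  \[
    |W'|\ge\sum_{i:h_i>0}|W_i|\ge\sum_{i:h_i>0}M(h^{(i)})=M(h).
  \]
  This proves the claim.

  \medskip
  Now take $W'=W$ and $h=(d,\dots,d)$. Then $M(h)=(Nd)!/(d!)^N$ counts the
  words in which each of $N$ letters occurs $d$ times. These include the
  $(N!)^d$ concatenations of $d$ permutations.
\end{proof}

\begin{corollary}
  For large $n$ and $1\le d\le n$, the least number $b$ such that every
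  satisfiable formula of size at most $n$ and index at most $d$ has a model
  with at most $b$ worlds is $2^{\Theta(nd\log n)}$. Without a restriction on
  the index, it is $2^{\Theta(n^2\log n)}$.
\end{corollary}

\begin{proof}
  The upper bounds follow from Theorem~\ref{thm:aut}. For the lower bounds,
  apply Theorem~\ref{thm:models} with a suitable $N=\Theta(n)$ and the index
  $\min(d,N)$.
\end{proof}

In particular, any construction that reads a model off the states of an
automaton, as Theorem~\ref{thm:aut} does, needs $2^{\Omega(nd\log n)}$ states
in the worst case.

\section{Future Work}

Several questions remain. First, for unbounded index, the exponent of the
optimal running time lies between $n\log n$ and $n^2\log n$. By
Theorem~\ref{thm:models}, a procedure that improves the upper bound cannot
construct models explicitly. Is there such a procedure? Second, can Voronkov's
ordering restrictions be adapted to cyclic local links? Third, we have not
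implemented \IC. How well do subsumption and small scales control the search
in practice? Finally, can controls be combined with converse and graded
modalities, so as to give inverse calculi for expressive description logics
with fixpoints?

\end{document}
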